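# Non-decay of the charge density for every non-neutral relativistic plasma in one and one-half dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glassey, Pankavich and Schaeffer proved that the charge density does not decay for the one-species relativistic Vlasov–Poisson system in one and one-half dimensions. For the Vlasov–Maxwell system they proved this for a special class of one-species data. We prove non-decay for every Vlasov–Maxwell solution with compactly supported data and nonzero total charge. Any finite number of species, with charges of either sign, is allowed, and there is no size or symmetry assumption. We also study the charge that stays within bounded distance of the light cone. In the electrostatic case, and for reflection-symmetric solutions of the full system, exactly half of the net charge does so on each side. For electrostatic plasmas with one sign of charge, the density converges to two travelling waves, whose tails we determine up to constants.

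## 1. Introduction

### 1.1 Setting

Consider finitely many species $\alpha$, with masses $m_\alpha>0$ and charges $e_\alpha\ne0$. For $x\in\mathbb R$ and $v\in\mathbb R^2$ put $\gamma=\sqrt{m_\alpha^2+|v|^2}$ and $\hat v=v/\gamma$. For a function $g$ of $(\alpha,v)$ write
$$\langle g\rangle=\sum_\alpha\int g f_\alpha\,dv,\qquad \rho=\langle e_\alpha\rangle,\qquad j=\langle e_\alpha\hat v\rangle .$$
The relativistic Vlasov–Maxwell system, with $E=E_1$, is
$$
\begin{gathered}
\partial_tf_\alpha+\hat v_1\partial_xf_\alpha+e_\alpha(E+\hat v_2B)\partial_{v_1}f_\alpha+e_\alpha(E_2-\hat v_1B)\partial_{v_2}f_\alpha=0,\\
E=\frac12\Big(\int_{-\infty}^x\rho\,dy-\int_x^\infty\rho\,dy\Big),\qquad
\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0 .
\end{gathered}\tag{RVM}
$$
The initial values of $f_\alpha\ge0$, $E_2$ and $B$ are $C^1$ and compactly supported. After a time translation, we prescribe them at a time $t_0\ge1$, with support in $|x|<t_0$. Then $f_\alpha$, $E_2$ and $B$ vanish for $|x|\ge t$.

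A *solution* means a global $C^1$ solution whose momentum support is bounded on bounded time intervals. For the existence theory see [4] and [2, §2].

Setting $E_2=B=0$ and dropping their equations gives the relativistic Vlasov–Poisson system (RVP). Symmetrizing a solution of (RVP) in $v_2$ produces a solution of (RVM) with the same $\rho$. Statements about $\rho$ for (RVM) therefore include (RVP).

The norms $\|f_\alpha(t)\|_\infty$ are conserved, as are
$$Q=\int\rho\,dx,\qquad K=\int\langle|e_\alpha|\rangle\,dx .$$
We have
$$\partial_xE=\rho,\qquad \partial_tE=-j_1,\qquad |E|\le K/2,\qquad E=\pm Q/2\ \text{ for }\pm x\ge t .$$
The system has two symmetries that we will use. *Reflection* changes the signs of $x,v_1,E,B$. *Charge conjugation* changes the signs of $e_\alpha,E,E_2,B$. Positive constants $c,C$ may depend on the solution but not on time.

### 1.2 Previous results

To my knowledge, the best previous non-decay results are the following two theorems of Glassey, Pankavich and Schaeffer.

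* For **one-species (RVP)**, every nonzero solution satisfies $\|\rho(t)\|_p\ge c$ for $1\le p\le\infty$ [1, Theorem 1.1]. That paper also shows that $\rho$ is bounded and that the largest momentum grows linearly.
* For **one-species (RVM)**, there *exist* solutions with $\|\rho(t)\|_p\ge c$ [2, Theorem 1.3]. The proof requires inequalities on the initial data. In the notation of Section 2, one of them is $D(t_0,x_0)<0$ for some $x_0$.

In contrast, $\|\rho(t)\|_\infty$ decays like $t^{-1}$ for the one-species nonrelativistic system [5], and the field decays for the neutral two-species electrostatic systems of [3]. The scattering results [7, 8] concern small data in three dimensions.

### 1.3 New results

**Theorem 1.** *For every solution of (RVM) with $Q\neq0$ there is $c>0$ with the following property. At every time $t\ge t_0$, some interval $I_t$ of length at most $1$ satisfies*
$$\Big|\int_{I_t}\rho(t,x)\,dx\Big|\ge c .$$
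*In particular, $\|\rho(t)\|_p\ge c$ for all $t\ge t_0$ and all $1\le p\le\infty$.*

This removes the electrostatic restriction of [1], the conditions on the data in [2], and the one-species restriction of both. The hypothesis $Q\ne0$ cannot be dropped: two species with equal masses, opposite charges, identical data and zero fields give $\rho\equiv0$.

The next two theorems describe where the charge goes. For $u\ge0$ define
$$q_+(u)=\lim_{t\to\infty}\int_{t-u}^{t}\rho\,dx,\qquad q_-(u)=\lim_{t\to\infty}\int_{-t}^{-t+u}\rho\,dx,\qquad Q_\pm=\lim_{u\to\infty}q_\pm(u).$$
These limits exist. Indeed, for each species the number of particles in $\{\pm x\ge t-u\}$ is bounded, nonincreasing in $t$, and nondecreasing in $u$.

We say that a particle with trajectory $X(t)$ *escapes to the right* if $t-X(t)$ is bounded, and *escapes to the left* if $t+X(t)$ is bounded. These two sets of particles are disjoint, and their net charges are $Q_+$ and $Q_-$.

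**Theorem 2.** *Consider a solution of (RVM) with $Q>0$.*

*(a) If all $e_\alpha$ are positive, then $Q_+>0$ and $Q_->0$.*

*(b) Suppose there is one species, with unit mass and charge and initial density $f_0$. Let $\delta$ be the diameter of the set of values of $v_2+\int_{-\infty}^xB(t_0,y)\,dy$ on $\operatorname{supp}f_0$. Then*
$$\Big|Q_\pm-\frac Q2\Big|\le\delta^2\sqrt{\frac{\|f_0\|_\infty}{12}} .$$
*If also $\sup_x\int\gamma^{-1}f(t,x,v)\,dv\to0$ as $t\to\infty$, then $Q_\pm=Q/2$.*

*(c) Let the charges have arbitrary signs. If $E(t,0)=0$ for all $t$, as is the case for reflection-symmetric solutions, then*
$$Q_+=Q_-=\frac Q2,\qquad \sup_t\int_{-t}^tE^2\,dx<\infty .$$

For example, suppose that $B(t_0)=0$, that $f_0\le1$, and that $|v_2|\le\frac12$ on the support of $f_0$. Then (b) gives $|Q_\pm-Q/2|<0.29$, however large $Q$ and $E_2(t_0)$ are.

**Theorem 3.** *Consider a solution of (RVP) with $Q>0$.*

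*(a) For arbitrary masses and signs of the charges, $Q_+=Q_-=Q/2$.*

*(b) Suppose all $e_\alpha$ are positive. There are nonnegative $\rho_\pm\in L^1\cap L^\infty$, supported in $[0,\infty)$ and each of integral $Q/2$, such that*
$$\big\|\rho(t,x)-\rho_+(t-x)-\rho_-(t+x)\big\|_{L^p_x}\longrightarrow0\qquad(1\le p<\infty).\tag{1}$$
*Moreover,*
$$\frac cu\le\int_u^\infty\rho_\pm(s)\,ds\le\frac Cu\quad(u\ge1),\qquad |E(t,x)|\le\frac{C}{t-|x|}\quad(|x|<t).\tag{2}$$
*For almost every particle, with momentum $V(t)$, the ratio $V_1(t)/(e_\alpha t)$ converges. Weighted by charge, its limit is uniformly distributed on $[-Q/2,Q/2]$.*

In the setting of [1], (1) shows that $\|\rho(t)\|_p^p\to\|\rho_+\|_p^p+\|\rho_-\|_p^p$ for finite $p$. In particular, the constant in Theorem 1 cannot be replaced by a function tending to infinity.

Whether $Q_\pm=Q/2$ for *every* non-neutral solution of (RVM) is not settled here.

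### 1.4 Method

The proof of non-decay in [1] uses an order-preserving property of the characteristics. That property is unavailable with magnetic forces or with both signs of charge.

We start instead from a quantity that is monotone along light rays, taken from [2, §§2, 4]. The new step is to compute its limit exactly in terms of $q_+$. If no charge is seen along the light cone, this quantity and its reflection are uniformly bounded. Their time derivatives then force half of the net charge to lie in an interval of bounded length.

Theorem 2(a) adds an estimate of Morawetz type [6]. Theorem 3 rests on a maximum principle, Lemma 6. Its proof adapts the weighting by cumulative charge used in [3] and in the proof of [1, Theorem 1.5].

## 2. Two potentials and their limits

Define
$$W=\frac{Q^2}8-\frac{E^2}2 .$$
This function vanishes for $|x|\ge t$ and is at most $Q^2/8$. It can be negative when both signs of charge are present. Put
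$$k=\gamma-v_1,\qquad F=E_2-B,\qquad h=\langle k\rangle+\tfrac12F^2,$$
$$\bar k=\gamma+v_1,\qquad \bar F=E_2+B,\qquad \bar h=\langle\bar k\rangle+\tfrac12\bar F^2 .$$
Along characteristics, $\dot k=e_\alpha[-E(1-\hat v_1)+\hat v_2F]$. Also $(\partial_t-\partial_x)F=-j_2$. Hence
$$
\begin{aligned}
\partial_t\langle k\rangle+\partial_x\langle\hat v_1k\rangle&=-E(\rho-j_1)+j_2F,\\
(\partial_t-\partial_x)\tfrac12F^2&=-j_2F,\\
(\partial_t+\partial_x)W&=-E(\rho-j_1).
\end{aligned}
$$
Adding the first two identities and subtracting the third gives
$$\partial_t(h-W)+\partial_x\big(\langle\hat v_1k\rangle-\tfrac12F^2-W\big)=0 .$$

Now set
$$D(t,x)=\int_x^\infty(h-W)\,dy,\qquad \bar D(t,x)=\int_{-\infty}^x(\bar h-W)\,dy .$$
The conservation law and its reflection yield
$$
\begin{aligned}
\partial_xD&=W-h,&\qquad \partial_tD&=\langle\hat v_1k\rangle-\tfrac12F^2-W,\\
\partial_x\bar D&=\bar h-W,&\qquad \partial_t\bar D&=-\langle\hat v_1\bar k\rangle-\tfrac12\bar F^2-W .
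\end{aligned}\tag{3}
$$
In particular,
$$(\partial_t+\partial_x)D=-\langle k^2/\gamma\rangle-F^2,\qquad(\partial_t-\partial_x)\bar D=-\langle\bar k^2/\gamma\rangle-\bar F^2 .\tag{4}$$

Let $a\in[-1,1]$ be a constant. Since $(1+a)k-(1-a)\bar k=-2\gamma(\hat v_1-a)$, (3) also gives
$$
\begin{aligned}
(\partial_t+a\partial_x)\big[(1+a)D+(1-a)\bar D\big]
={}&-2\langle\gamma(\hat v_1-a)^2\rangle-2(1-a^2)W\\
&-\tfrac12(1+a)^2F^2-\tfrac12(1-a)^2\bar F^2 .
\end{aligned}\tag{5}
$$

Both potentials are bounded at time $t_0$. By (4), there is $C_0>0$ such that
$$D\le C_0,\qquad\bar D\le C_0\qquad\text{everywhere}.\tag{6}$$
Apply (6) to $D(t,-t)$ and $\bar D(t,t)$, and use $k+\bar k=2\gamma$. This gives
$$\int\big(\langle\gamma\rangle+F^2+\bar F^2\big)\,dx\le Ct .\tag{7}$$

**Lemma 4.** *For each $u\ge0$, the function $t\mapsto D(t,t-u)$ is nonincreasing, and its limit is*
$$-\frac{Q^2u}8+\frac12\int_0^u\Big(\frac Q2-q_+(s)\Big)^2ds .$$
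*In particular, $q_+\equiv0$ implies $0\le D\le C_0$. Likewise, $q_-\equiv0$ implies $0\le\bar D\le C_0$.*

*Proof.* Monotonicity follows from (4). Fix $u$ and put
$$H(t)=\int_{t-u}^th\,dx,\qquad \Sigma(t)=\int_{t-u}^t\big(\langle k^2/\gamma\rangle+F^2\big)\,dx .$$
By definition,
$$D(t,t-u)=H(t)-\frac{Q^2u}8+\frac12\int_0^uE(t,t-s)^2\,ds .\tag{8}$$
The left side is thus bounded below, so it converges. Since $E(t,t-s)\to Q/2-q_+(s)$ boundedly, $H(t)$ converges too. We must show that its limit is zero.

For $0\le s\le u$ we have $-Q^2u/8\le D(t,t-s)\le C_0$. Integrate (4) along the line $x=t-s$, and then integrate over $s\in[0,u]$. This shows that $\int_{t_0}^\infty\Sigma\,dt<\infty$. By Cauchy–Schwarz and (7),
$$H(t)^2\le\Sigma(t)\int\big(\langle\gamma\rangle+\tfrac14F^2\big)\,dx\le Ct\,\Sigma(t).$$
Therefore $\int_{t_0}^\infty H(t)^2\,dt/t<\infty$, which forces $\lim H=0$. The formula for the limit now follows from (8).

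If $q_+\equiv0$, this limit is zero for every $u\ge0$, so $D\ge0$ for $x\le t$. For $x\ge t$ we have $D=0$. The statement about $\bar D$ follows by reflection. ∎

## 3. Proof of Theorem 1

By charge conjugation we may assume $Q>0$.

**Lemma 5.** *Suppose $q_+\equiv q_-\equiv0$. Then there is $L$ such that, for every $t\ge t_0$, some interval $J_t\subset[-t,t]$ satisfies*
$$|J_t|\le L,\qquad |E(t,\cdot)|\le Q/4\ \text{ on }J_t,\qquad\int_{J_t}\rho\,dx=Q/2 .$$

*Proof.* Lemma 4 gives $0\le D+\bar D\le2C_0$. Identity (5) with $a=0$ gives $\partial_t(D+\bar D)\le-2W$. Hence
$$\int_0^\tau W(t+s,x)\,ds\le C_0\qquad(t\ge t_0,\ \tau>0,\ x\in\mathbb R).\tag{9}$$

Fix $t$ and let $S=\{x:|E(t,x)|\le Q/4\}\subset[-t,t]$. On $S$ we have $W(t,x)\ge w_0:=3Q^2/32$. At all times,
$$\int|\partial_tW|\,dx=\int|Ej_1|\,dx\le K^2/2 .$$
Consequently
$$\int_SW(t+s,x)\,dx\ge w_0|S|-K^2s/2\qquad(s\ge0).$$
Integrating over $s\in[0,\tau]$ and using (9), we get
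$$w_0\tau|S|-K^2\tau^2/4\le C_0|S| .$$
The choice $\tau=2C_0/w_0$ gives $|S|\le L:=K^2C_0/w_0^2$.

The continuous function $E(t,\cdot)$ passes from $-Q/2$ to $Q/2$. So $S$ contains an interval with $E=-Q/4$ at its left endpoint and $E=Q/4$ at its right endpoint. Since $\partial_xE=\rho$, this interval has the required properties. ∎

We claim that there are $L',c'>0$ such that, at every time, some interval of length at most $L'$ carries net charge of modulus at least $c'$.

If $q_+\equiv q_-\equiv0$, this is Lemma 5. Otherwise, after a reflection if necessary, $q_+(u)\ne0$ for some $u>0$. Then there is $T$ such that $[t-u,t]$ carries charge of modulus at least $|q_+(u)|/2$ for all $t\ge T$. For $t\le T$, the interval $[-T,T]$ carries charge $Q$. This proves the claim.

Divide the interval into $\lceil L'\rceil$ equal pieces. One of them, $I_t$, has length at most $1$ and carries charge of modulus at least $c=c'/\lceil L'\rceil$. Hölder's inequality gives
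$$c\le|I_t|^{1-1/p}\|\rho(t)\|_p\le\|\rho(t)\|_p .$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Part (a)

Here $\rho\ge|j_1|$ and $W\ge0$, and the functions $q_\pm$ are nonnegative and nondecreasing. By reflection, it suffices to rule out $Q_+=0$. So suppose $q_+\equiv0$.

*Step 1: $q_-\equiv0$.* Lemma 4 and (3) show that, for every bounded interval $I$,
$$\int_Ih(t,x)\,dx\le C_0+Q^2|I|/8 .\tag{10}$$
Fix $u>0$. We have
$$\frac d{dt}\int_{-\infty}^{-t+s}\rho\,dx=-(\rho+j_1)(t,-t+s).$$
Integrating in $t$ and in $s\in[0,u]$ gives
$$\int_{t_0}^\infty\int_{-t}^{-t+u}(\rho+j_1)\,dx\,dt\le Qu .$$
The inner integral therefore tends to zero along some sequence $t_n\to\infty$.

Let $m=\min_\alpha m_\alpha$. Since $k\bar k\ge m^2$,
$$1+\hat v_1=\frac{2k\bar k}{k^2+k\bar k}\ge\frac{2m^2}{k^2+m^2}.$$
For any $R>0$, separating the particles with $k>R$ from those with $k\le R$ gives
$$\rho\le \frac CR\,h+C_R(\rho+j_1),$$
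with $C$ independent of $R$. Integrate over $[-t_n,-t_n+u]$ at time $t_n$, use (10), and let $n\to\infty$. We obtain $q_-(u)\le C(1+u)/R$. As $R$ is arbitrary, $q_-(u)=0$.

*Step 2: a space-time bound.* Lemma 4 now gives $0\le D,\bar D\le C_0$. For $|x|\le t$ put
$$\Theta(t,x)=\big\langle\gamma(\hat v_1-x/t)^2\big\rangle+(1-x^2/t^2)\,W\ \ge0 .$$
Integrating (5) along the ray $x=at$ gives $\int_{t_0}^\infty\Theta(t,at)\,dt\le C_0$. Integrating over $a\in[-1,1]$, we find
$$\int_{t_0}^\infty\frac{dt}t\int_{-t}^t\Theta(t,x)\,dx\le2C_0 .\tag{11}$$

*Step 3: the contradiction.* Let $J_t$ be given by Lemma 5. Estimate (10) now holds for $\bar h$ as well, so $\int_{J_t}\langle\gamma\rangle\,dx\le C$. On the other hand,
$$\int_{J_t}\langle1\rangle\,dx\ge \frac{Q}{2\max_\alpha e_\alpha}.$$
Hence, for a fixed large $R$, the function $n_R=\langle\mathbf 1_{|v|\le R}\rangle$ satisfies $\int_{J_t}n_R\,dx\ge c$ for all $t$. Also $n_R\le\pi R^2\sum_\alpha\|f_\alpha\|_\infty$.

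Choose $\eta>0$ so that $|\hat v_1|\le1-2\eta$ for all species whenever $|v|\le R$. Let $x\in J_t$.

* If $|x/t|\le1-\eta$, then $\Theta\ge\eta w_0\ge c\,n_R$, because $n_R$ is bounded.
* If $|x/t|>1-\eta$, then $\Theta\ge m\eta^2n_R$.

Thus $\int_{-t}^t\Theta\,dx\ge c$ for all $t$, contradicting (11). ∎

### 4.2 Part (b)

As observed in [2, §3], the quantity $v_2+\int_{-\infty}^xB(t,y)\,dy$ is constant along characteristics. Indeed, its derivative is $(E_2-\hat v_1B)+(-E_2+\hat v_1B)=0$. At each point $(t,x)$, the $v_2$-support of $f$ therefore lies in an interval of length $\delta$.

*Step 1: a covariance bound.* We claim that
$$\Gamma:=\rho\langle\hat v_1k\rangle-j_1\langle k\rangle\le\kappa(t)(\rho-j_1),\tag{12}$$
where
$$\kappa(t)=\min\Big\{\frac{\delta^4\|f_0\|_\infty}{24},\ \frac{\delta^2}4\sup_x\langle\gamma^{-1}\rangle\Big\}.$$
Let primes denote evaluation at $v'$. Symmetrization gives
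$$\Gamma=\iint_{\hat v_1>\hat v_1'}(k-k')(\hat v_1-\hat v_1')\,ff'\,dv'\,dv .$$
Write $\mu=\sqrt{1+v_2^2}$ and $v_1=\mu\sinh\theta$. Then $\gamma=\mu\cosh\theta$, $k=\mu\exp(-\theta)$ and $\hat v_1=\tanh\theta$. Put $s=\theta-\theta'>0$ and $r=\mu'\exp s$. Using $\sinh s\le\exp s-1$, we obtain
$$(k-k')(\hat v_1-\hat v_1')=(1-\hat v_1)\frac{(\mu-r)\mu'\sinh s}{\gamma'}\le(1-\hat v_1)\frac{(\mu-r)_+(r-\mu')}{\gamma'} .$$

On the support, $|\mu-\mu'|\le|v_2-v_2'|\le\delta$. Hence $(\mu-r)_+(r-\mu')\le\delta^2/4$. Since $\int(1-\hat v_1)f\,dv=\rho-j_1$, this proves (12) with the second entry of the minimum.

For the first entry, fix $v$ in the support and change variables from $v'$ to $(r,v_2')$. We have $dv'/\gamma'=dr\,dv_2'/r$, with $r>\mu'\ge1$. Moreover,
$$\int_{\mu'}^\infty(\mu-r)_+(r-\mu')\,dr=\frac{(\mu-\mu')_+^3}6\le\frac{|v_2-v_2'|^3}6 .$$
The integral of the last expression in $v_2'$, over an interval of length $\delta$ containing $v_2$, is at most $\delta^4/24$. Together with $f'\le\|f_0\|_\infty$, this completes the proof of (12).

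*Step 2: averaging near the zeros of $E$.* Fix a number $\kappa>\limsup_{t\to\infty}\kappa(t)$. Suppose, for a contradiction, that
$$d:=Q/2-Q_+>\sqrt{2\kappa}.$$
Choose $\varepsilon>0$ with $\varepsilon^2+2\kappa<d^2$. Choose $\phi\in C_c^1((-\varepsilon,\varepsilon))$ with $\phi\ge0$ and $\int\phi=1$.

Since $\varepsilon<d\le Q/2$, the measure $\phi(E)\rho\,dx$ has mass one at each time. It satisfies
$$\partial_t(\phi(E)\rho)+\partial_x(\phi(E)j_1)=0 .$$
Define
$$G=D+\Big(\frac{Q^2}8-\frac{\varepsilon^2}2-\kappa\Big)(t-x).$$
By (3),
$$\rho\,\partial_tG+j_1\partial_xG=\Gamma-\kappa(\rho-j_1)-\tfrac12(\rho+j_1)F^2+\tfrac12(E^2-\varepsilon^2)(\rho-j_1).$$
By (12), for large $t$ this is nonpositive wherever $\phi(E)\ne0$. For such $t$,
$$\frac d{dt}\int G\,\phi(E)\rho\,dx=\int\phi(E)\big(\rho\,\partial_tG+j_1\partial_xG\big)\,dx\le0 .\tag{13}$$

On the other hand, $Q/2-q_+(s)\ge d$ for all $s$. Lemma 4 therefore gives
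$$G\ge\tfrac12(d^2-\varepsilon^2-2\kappa)(t-x)\qquad(x\le t).$$
For any fixed $u$, we have $E(t,t-u)\to Q/2-q_+(u)>\varepsilon$. Since $E$ is nondecreasing in $x$, the support of $\phi(E(t,\cdot))$ eventually lies in $\{t-x\ge u\}$. Hence $\int G\,\phi(E)\rho\,dx\to\infty$, contradicting (13).

We conclude that $Q_+\ge Q/2-\sqrt{2\kappa}$. By reflection the same holds for $Q_-$. Since $Q_++Q_-\le Q$, it follows that $|Q_\pm-Q/2|\le\sqrt{2\kappa}$. Letting $\kappa$ decrease to $\limsup\kappa(t)$ proves both assertions of (b). ∎

### 4.3 Part (c)

Here $W(t,0)=Q^2/8$. Identity (5) with $a=0$ gives
$$(D+\bar D)(t,0)\le C-Q^2t/4 .$$
Since $h,\bar h\ge0$, we also have
$$(D+\bar D)(t,0)\ge-\int_{-t}^tW\,dx=-\frac{Q^2t}4+\frac12\int_{-t}^tE^2\,dx .$$
Thus $\int_{-t}^tE^2\,dx\le C$. By Fatou's lemma,
$$\int_0^\infty\big(Q/2-q_\pm(u)\big)^2\,du\le C .$$
Since $q_\pm(u)\to Q_\pm$, this forces $Q_\pm=Q/2$. ∎

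## 5. Proof of Theorem 3

### 5.1 A maximum principle

This subsection concerns (RVP) and makes no assumption on the sign of $Q$. Set
$$\mu=\sqrt{m_\alpha^2+v_2^2},\qquad z=\frac k\mu=\sqrt{\frac{1-\hat v_1}{1+\hat v_1}} .$$
Since $\mu$ is constant along characteristics,
$$\dot z=-\frac{e_\alpha}\mu E\,(1-\hat v_1).\tag{14}$$
There are constants $0<\lambda\le\Lambda$ such that $\lambda\le|e_\alpha|/\mu\le\Lambda$ on the supports of the $f_\alpha$. Write
$$\langle g\rangle_+=\sum_{e_\alpha>0}e_\alpha\int gf_\alpha\,dv,\qquad N(t,x)=\int_x^\infty\langle1\rangle_+\,dy .$$
Let $K_+=N(t,-\infty)$ be the total positive charge. A *positive particle* means a characteristic with $e_\alpha>0$ and $f_\alpha>0$.

**Lemma 6.** *Let $b\in\mathbb R$ and $Z=z+\psi(t,x)$, where $\psi\in C^1$. Suppose that every positive particle has $Z\le Z_0$ initially, and has $\dot Z\le0$ whenever it lies in $\{N<b\}$. Then every positive particle has $Z\le Z_0$ whenever it lies in $\{N<b\}$.*

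Particles are allowed to enter and leave the region $\{N<b\}$.

*Proof.* Let $\chi(N)=(b-N)_+^2$ and $g=(Z-Z_0)_+^2$, and put
$$\mathcal L(t)=\int\chi(N)\langle g\rangle_+\,dx .$$
Since $\partial_tN=\langle\hat v_1\rangle_+$ and $\partial_xN=-\langle1\rangle_+$,
$$\mathcal L'=\int\chi(N)\langle\dot g\rangle_+\,dx+\int\chi'(N)\Big[\langle\hat v_1\rangle_+\langle g\rangle_+-\langle1\rangle_+\langle\hat v_1g\rangle_+\Big]dx .$$
The first integral is nonpositive by hypothesis.

At fixed $(t,x)$, $g$ is a nonincreasing function of $\hat v_1$ alone, and it is the same function for every species. The bracket is the double integral of $-\frac12(\hat v_1-\hat v_1')(g-g')$ against the measure defining $\langle\cdot\rangle_+$, so it is nonnegative. Since $\chi'\le0$, we get $\mathcal L'\le0$.

As $\mathcal L\ge0$ and $\mathcal L(t_0)=0$, it follows that $\mathcal L\equiv0$. The conclusion follows by continuity. ∎

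**Lemma 7.** *Let $0<\varepsilon\le K$ and $u_1\ge0$. Suppose that $E\ge\varepsilon$ wherever $N<b$ and $t-x\ge u_1$. Then, for all $t\ge t_0$,*
$$N(t,t-U)\ge\min\{b,K_+\},\qquad U=C(1+u_1)/\varepsilon,$$
*where $C$ is independent of $b$, $\varepsilon$ and $u_1$.*

*Proof.* Choose a nondecreasing $\zeta\in C^1$ with $\zeta(u)=u$ for $u\le u_1$ and $\zeta\le u_1+1$ everywhere. With $u=t-x$, put
$$Z=z+\lambda\varepsilon u-2\Lambda K\zeta(u).$$
By (14),
$$\dot Z=\Big(\lambda\varepsilon-2\Lambda K\zeta'(u)-\frac{e_\alpha}\mu E\Big)(1-\hat v_1).$$
For a positive particle in $\{N<b\}$ this is nonpositive. When $u\ge u_1$, use $E\ge\varepsilon$. When $u<u_1$, use $\zeta'=1$ and $|E|\le K/2$.

Initially $0<u<2t_0$ on the support, so $Z\le C$ there, uniformly in the parameters. Since $z>0$, Lemma 6 shows that every positive particle in $\{N<b\}$ satisfies
$$\lambda\varepsilon u\le C+2\Lambda K(u_1+1).$$
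Thus $u\le U$ for all such particles, with $U$ of the stated form.

If $N(t,t-U)<\min\{b,K_+\}$, there would be a point $x<t-U$ with $N(t,x)<b$ and $\partial_xN(t,x)<0$. A positive particle at that point would have $u>U$, which is impossible. ∎

### 5.2 Part (a)

Let $\tilde N(t,x)$ be the absolute value of the negative charge to the right of $x$. Then
$$E=Q/2-N+\tilde N .\tag{15}$$
Apply Lemma 7 with $b=Q/2-\varepsilon$ and $u_1=0$, noting that $K_+\ge Q$. This gives
$$N(t,t-u)\ge Q/2-C/u\qquad(t\ge t_0,\ u>0).\tag{16}$$
(When $C/u>K$, the inequality is trivial.) So positive charge at least $Q/2$ escapes to the right. By reflection, the same is true on the left.

We next prove the following implication, without using the sign of $Q$:
$$Q_+<Q/2\quad\Longrightarrow\quad\text{all the positive charge escapes to the right.}\tag{17}$$
Let $P$ and $\tilde P$ be the absolute amounts of positive and negative charge that escape to the right. Then $Q_+=P-\tilde P$. Put $\varepsilon=(Q/2-Q_+)/3\in(0,K]$.

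Choose $u_1$ so that $\lim_t\tilde N(t,t-u_1)\ge\tilde P-\varepsilon$. By monotonicity, $\tilde N(t,x)\ge\tilde P-\varepsilon$ whenever $t-x\ge u_1$. If in addition $N<P+\varepsilon$, then (15) gives $E\ge\varepsilon$. Lemma 7 with $b=P+\varepsilon$ now yields
$$P\ge\min\{P+\varepsilon,K_+\}.$$
Hence $P=K_+$, which proves (17).

Since $Q>0$, some positive charge escapes in each direction. Therefore (17) and its reflection imply $Q_\pm\ge Q/2$.

Suppose $Q_+>Q/2$. Applying (17) to the charge-conjugate solution shows that all the negative charge escapes to the right. The particles that escape in neither direction then have nonnegative net charge, so $Q-Q_+-Q_-\ge0$. This contradicts $Q_+>Q/2$ and $Q_-\ge Q/2$. Thus $Q_+=Q/2$, and by reflection $Q_-=Q/2$. ∎

### 5.3 Part (b)

All charges are now positive. By part (a), almost every particle escapes in one of the two directions.

*Step 1: monotonicity of the Jacobian.* Fix a species and an initial momentum $v$. Let $X(t,x)$ and $V(t,x)$ be the characteristic starting from $(x,v)$. The derivatives $\xi_t=\partial_xX$ and $\omega_t=\partial_xV_1$ satisfy
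$$\dot\xi=\frac{\mu^2}{\gamma^3}\,\omega,\qquad\dot\omega=e_\alpha\rho(t,X)\,\xi,\qquad\xi_{t_0}=1,\quad\omega_{t_0}=0 .$$
The coefficients are nonnegative. Hence $\xi_t\ge1$, and $\xi_t$ is nondecreasing in $t$.

The push-forward of $f_\alpha(t_0,x,v)\,dx$ by $X(t,\cdot)$ thus has density at most $\sup_xf_\alpha(t_0,x,v)$. Integrating in $v$ and summing over species gives $\|\rho(t)\|_\infty\le C$, as in [1, Theorem 1.2].

*Step 2: convergence for fixed $\alpha$ and $v$.* The map $U_t(x)=t-X(t,x)$ is a decreasing diffeomorphism of $\mathbb R$. As $t\to\infty$, it increases pointwise to a limit $U_\infty\le\infty$. Let $\Omega$ be the interior of $\{U_\infty<\infty\}$. This is an open interval, possibly empty.

By monotone convergence, $\xi_t\to\xi_\infty$ in $L^1_{\rm loc}(\Omega)$, and so $U_t\to U_\infty$ locally uniformly on $\Omega$. The limit is locally absolutely continuous, with $U_\infty'=-\xi_\infty\le-1$ almost everywhere.

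Let $T_t:L^1(\Omega)\to L^1(\mathbb R)$ denote push-forward of densities by $U_t$. It is an isometry. We claim that $T_tg$ converges in $L^1$ for every $g\in L^1(\Omega)$.

By change of variables, $\varphi\mapsto\varphi(U_\infty)\xi_\infty$ is an isometry of $L^1(U_\infty(\Omega))$ onto $L^1(\Omega)$. By density, it suffices to treat
$$g=\varphi(U_\infty)\xi_\infty,\qquad\varphi\in C_c(U_\infty(\Omega)).$$
Choose $x_1<x_2$ in $\Omega$ with $\operatorname{supp}\varphi\subset(U_\infty(x_2),U_\infty(x_1))$. For large $t$, the function $g_t=\varphi(U_t)\xi_t$ is supported in $[x_1,x_2]$. It converges to $g$ in $L^1$, and $T_tg_t=\varphi$. Therefore
$$\|T_tg-\varphi\|_1=\|g-g_t\|_1\to0,$$
which proves the claim.

*Step 3: proof of (1).* Let $\rho^R$ and $\rho^L$ be the charge densities of the particles that escape to the right and to the left. Then $\rho=\rho^R+\rho^L$.

Apply Step 2 to $g=f_\alpha(t_0,\cdot,v)|_\Omega$. Dominated convergence in $v$ shows that $\rho^R(t,t-\cdot)$ is Cauchy in $L^1$ as $t\to\infty$. Its limit $\rho_+$ is nonnegative, bounded, supported in $[0,\infty)$, and has integral $Q_+=Q/2$. Reflection gives $\rho_-$.

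This proves (1) for $p=1$. The other finite $p$ follow by interpolation with the $L^\infty$ bound. It also follows that
$$\int_u^\infty\rho_\pm(s)\,ds=Q/2-q_\pm(u).\tag{18}$$

*Step 4: proof of (2).* Since $E=Q/2-N$, estimate (16) and its reflection give
$$-\frac C{t+x}\le E(t,x)\le\frac C{t-x}\quad(|x|<t),\qquad \frac Q2-q_\pm(u)\le\frac Cu .$$
By (18), these imply both upper bounds in (2).

For the lower bound, let $0<\varepsilon<\min\{Q/2,1/t_0\}$. Take
$$b=Q/2+\varepsilon,\qquad Z=z-2\Lambda\varepsilon t .$$
The region $\{N<b\}$ is $\{E>-\varepsilon\}$, and (14) gives $\dot Z\le0$ there. By Lemma 6, every particle in this region has $z\le C$ when $t\le1/\varepsilon$. Hence it has $\hat v_1\ge-1+\eta$, for some $\eta\in(0,1)$ independent of $\varepsilon$.

Consider the line $x(t)=-t+\eta(t-t_0)$ for $t_0\le t\le1/\varepsilon$. Whenever $E(t,x(t))>-\varepsilon$, we have
$$\frac d{dt}E(t,x(t))=(-1+\eta)\rho-j_1\le0 .$$
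Initially $E=-Q/2<-\varepsilon$ on this line. Therefore $E(t,x(t))\le-\varepsilon$ up to time $1/\varepsilon$. At that time, with $u=\eta(1/\varepsilon-t_0)$, this says that
$$\int_{-t}^{-t+u}\rho\,dx\le Q/2-\varepsilon .$$
For fixed $u$, the left side is nonincreasing in $t$. Hence
$$Q/2-q_-(u)\ge\varepsilon=(t_0+u/\eta)^{-1}$$
for all large $u$. By (18) and monotonicity in $u$, the lower bound for $\rho_-$ in (2) holds for all $u\ge1$. Reflection gives the bound for $\rho_+$.

*Step 5: momenta.* By Step 1, $E$ is Lipschitz in $x$, uniformly in time. For a particle that escapes to the right, it follows that
$$E(t,X(t))\to Q/2-q_+(U_\infty).$$
The analogous limit exists for a particle that escapes to the left. Since $\dot V_1=e_\alpha E(t,X(t))$, the ratio $V_1(t)/(e_\alpha t)$ has the same limit as $E(t,X(t))$.

For every continuous $\phi$ and every $t$,
$$\int\phi(E)\rho\,dx=\int_{-Q/2}^{Q/2}\phi(s)\,ds .$$
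Write the left side as the integral of $\phi(E(t,X(t)))$ against the initial charge distribution, and let $t\to\infty$. Dominated convergence shows that the limit is uniformly distributed on $[-Q/2,Q/2]$. ∎
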